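\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tW}{\widetilde{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{The distance from sums of recurrence terms to perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


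\keywords{Shifted power, linear recurrence, Fibonacci numbers, Subspace Theorem, moving targets, Product Theorem}
\subjclass[2020]{Primary 11D61, Secondary 11J87, 11B37, 11B39}

\begin{abstract}
We prove a Subspace Theorem in which the coefficients of the linear forms move through infinitely many number fields, generated by roots of sums of $S$-units. We use it to determine how close a sum $A$ of boundedly many terms of a simple linear recurrence with a dominant root can come to a $q$-th power. The distance is at least $|A|^{1-1/q-\varepsilon}$, apart from finitely many cases, unless a leading part of the sum is an exact $q$-th power. The exponent is best possible, and no condition is placed on the relative sizes of the indices. For $F_n\pm F_m$ and prime $q$ we find all the exceptional families.
\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

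A non-degenerate binary recurrence sequence $\{u_n\}$ of integers takes only finitely many perfect power values, by theorems of Peth\H{o} \cite{Pe} and of Shorey and Stewart \cite{SS83}. Under mild hypotheses the same holds for $u_n+c$ \cite{SS87}. Bennett, Patel and Siksek \cite{BPS} gave a method for listing such shifted powers, and used it to solve $F_n\pm2=y^p$ in Fibonacci numbers. These results treat one shift at a time. Behind them lies the question of how small the shift $c$ in $u_n+c=y^q$ can be compared with $u_n$. Every large number $A$ is within $O(A^{1-1/q})$ of a $q$-th power, and one expects a term of a recurrence to come much closer only for an algebraic reason. For fixed $q$, this is confirmed by Ridout's theorem \cite{Ri} when $u_n=b^n$, and by the method of Corvaja and Zannier \cite{CZ98} for power sums with a dominant root.

For sums of several terms the literature is much less complete, even when the shift is zero. Luca and Patel \cite{LP} solved $F_n\pm F_m=y^p$ for $n\equiv m\pmod 2$, and Kebli, Kihel, Larone and Luca \cite{KKLL} obtained finiteness in general from the $abc$ conjecture. The theorems of \cite{CZ05} allow any number of terms, but need the gaps between the largest index and the others to be of comparable size. That restriction was overcome for perfect powers with four non-zero binary digits by Corvaja and Zannier \cite{CZ13} and by Bennett, Bugeaud and Mignotte \cite{BBM}, with the help of Pad\'e approximation. See \cite{DNR} and \cite{WX} for recent work on such equations.

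In this paper we prove the optimal inequality, for any number of terms in any position. Let
$$
u_n=a_1\alpha_1^n+\cdots+a_g\alpha_g^n
$$
be a sequence of integers, where the $a_l$ and $\alpha_l$ are non-zero algebraic numbers and the $\alpha_l$ are distinct. We assume that $\alpha=\alpha_1$ is \emph{dominant}, in the sense that
$|\alpha|>\max\{1,|\alpha_2|,\dots,|\alpha_g|\}$. Fix non-zero rational numbers $c_1,\dots,c_k$. Given integers $n_1>\cdots>n_k\ge0$, put $n_{k+1}=0$ and
$$
A=c_1u_{n_1}+\cdots+c_ku_{n_k},\qquad
B_j=a_1\left(c_1\alpha^{n_1}+\cdots+c_j\alpha^{n_j}\right)\in\Q(\alpha).
$$
We consider only tuples for which $B_1,\dots,B_k$ are non-zero. This is automatic if $\alpha$ and the $c_i$ are positive. It is harmless if the characteristic polynomial is irreducible, since $B_j=0$ then means that the first $j$ terms of $A$ cancel. We call $j\in\{1,\dots,k\}$ a \emph{$C$-gap} if
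$$
n_1-n_{j+1}\ge C\,(n_1-n_j+1).
$$
Every tuple with $n_1\ge(C+1)^k$ has a $C$-gap.

\begin{thm}\label{thm-main}
Let $q\ge2$ be an integer, let $\varepsilon>0$, and fix $q$-th roots $\beta_l$ of the $\alpha_l$. There are a constant $C$ and a finite set of rational functions with algebraic coefficients such that, whenever $y\in\Z$ and
\begin{equation}\label{eqn:main}
|A-y^q|<|\alpha|^{(1-1/q-\varepsilon)n_1},
\end{equation}
the following hold.
\begin{enumerate}
\item[(i)] For every $C$-gap $j$, the number $B_j$ is a $q$-th power in $\Q(\alpha)$.
\item[(ii)] The integer $y$ is the value at $(\beta_l^{n_i})_{l,i}$ of one of these rational functions.
\end{enumerate}
\end{thm}

Since the $c_i$ may be rational, the theorem also covers $|A-ay^q|$ for fixed $a$. As an example, for large odd $n$ and \emph{all} $m<n$ other than $n-3$, the distance from $\sqrt{2^n+2^m}$ to the nearest integer exceeds $2^{-\varepsilon n}$.

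This example shows the difficulty. If $n-m$ tends to infinity slowly, then the binomial series for $\sqrt{1+2^{m-n}}$ converges too slowly to be truncated after boundedly many terms. The radical has small height, so one would like to treat it as a moving target. But the Subspace Theorem with moving targets, due to Ru and Vojta \cite{RV}, requires the targets to lie in a single number field, and here the field moves as well. Most of our work goes into removing this requirement.

Let $K$ be a number field containing the $q$-th roots of unity, and let $S$ be a finite set of places containing the Archimedean ones. We normalize the absolute values so that the product formula holds and $h(x)=\sum_v\log^+|x|_v$ is the absolute logarithmic height. They then satisfy the triangle inequality. Consider sequences indexed by $\nu=1,2,\dots$, and omit $\nu$ from the notation. A \emph{lacunary radical at $v$} is a sequence
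\begin{equation}\label{eqn:radical}
\eta=(1+x_1+\cdots+x_r)^{1/q}\in K_v ,
\end{equation}
where $r\ge0$ is fixed and the \emph{terms} $x_j$ are $S$-units with $h(x_j)\to\infty$ and
$\log|x_j|_v\le-\kappa\, h(x_j)$ for some constant $\kappa>0$. The root is the one given by the binomial series.

\begin{thm}\label{thm-subspace}
Let $H\to\infty$. For each $v\in S$, let $\eta_v$ be a lacunary radical at $v$ whose terms have height $o(H)$. Let $\Lambda_{v,1},\dots,\Lambda_{v,N}$ be linearly independent linear forms in $N$ variables, whose coefficients lie in $K(\eta_v)$ and have height $o(H)$. Let $W=(W_1,\dots,W_N)$, where the $W_i$ are $S$-integers of $K$ of height $O(H)$. If
\begin{equation}\label{eqn:subspace}
\sum_{v\in S}\sum_{i=1}^N\log|\Lambda_{v,i}(W)|_v\le-\varepsilon H
\end{equation}
for some fixed $\varepsilon>0$, then along a subsequence there is a non-trivial relation $\sum b_iW_i=0$ with $b_i\in K$ and $h(b_i)=o(H)$.
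\end{thm}

When every $\eta_v$ is $1$, this is a form of the theorem of \cite{RV}. Our proof follows the method of Faltings and W\"ustholz \cite{FW}, with one new device. Write a radical as $\eta=G(\bt)^{1/q}$, where $\bt$ is a tuple of $S$-units. The function $(G(\bT)/G(\bt))^{1/q}$ has Taylor coefficients in $K$ at $\bT=\bt$. Its product with a truncation of the binomial series for $G(\bT)^{-1/q}$ is, $v$-adically, almost the constant $\eta^{-1}$. We use such products in place of the radicals, and so construct the auxiliary function over $K$. The truncated series costs almost nothing, because multiplying by it hardly moves a large box of monomials in $S$-units. The idea of treating a radicand as an extra variable comes from Bombieri's equivariant Thue--Siegel principle \cite{Bo}. The passage from a Subspace Theorem to perfect powers by binomial expansion is that of \cite{CZ98,CZ05}.

Our results are ineffective, and the constants depend on $q$. They say nothing about sequences without a dominant root, such as Lucas sequences of negative discriminant.

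%------------------------------
\section{Shifted powers in sums of two Fibonacci numbers}
%------------------------------

We first show what Theorem~\ref{thm-main} gives in two classical cases. Let $F_n$ and $L_n$ be the Fibonacci and Lucas numbers.

\begin{thm}\label{thm-fib}
Let $p$ be prime and let $\varepsilon>0$. All but finitely many solutions of
$$
|F_n\pm F_m-y^p|<F_n^{\,1-1/p-\varepsilon},\qquad n>m\ge0,\quad y\in\Z,
$$
satisfy $F_n\pm F_m=d\,L_{pt}$ for some $t$, where
$$
d=1\quad\mbox{or}\quad(p,d)\in\{(2,5),\,(2,144),\,(3,8)\}.
$$
\end{thm}

\begin{proof}
Here $\alpha=(1+\sqrt5)/2$, and $B_1=\alpha^n/\sqrt5$ is never a $p$-th power. By Theorem~\ref{thm-main}, for large $n$ the number
$$
B_2=\alpha^m(\alpha^{n-m}\pm1)/\sqrt5
$$
is a $p$-th power in $\Q(\sqrt5)$. In particular $\sqrt5$ divides $\alpha^{n-m}\pm1$. If $n-m$ is odd then $\alpha^{n-m}\pm1$ has norm $\pm L_{n-m}$, and no Lucas number is divisible by $5$. So $n-m=2s$, and $\alpha^{2s}\pm1$ equals $\alpha^sL_s$ or $\alpha^s\sqrt5F_s$. Only the second is possible. Thus $B_2=F_s\alpha^{m+s}$, and taking traces gives $F_n\pm F_m=F_sL_{m+s}$.

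If $p$ is odd, taking norms shows that $F_s$ is a $p$-th power, and then $p\mid m+s$. If $p=2$, then $B_2$ is totally positive, so $m+s$ is even and $F_s$ is a square or five times a square. The positive perfect powers among the $F_s$ are $1$, $8$ and $144$ \cite{BMS}, and $F_s$ is five times a positive square only for $s=5$ \cite{Ro}.
\end{proof}

All of these families are genuine exceptions when $\varepsilon<1/p$. Indeed, let $\gamma=d^{1/p}\alpha^t$, let $\overline\gamma$ be its conjugate, and put $y=\gamma+\overline\gamma$. Then $y^p-dL_{pt}$ has order of magnitude $\gamma^{p-2}$, and equals $\pm2d$ if $p=2$. It follows that, for fixed $p$ and $c$, the equation $F_n\pm F_m+c=y^p$ has infinitely many solutions with $n>m\ge0$ precisely when $p=2$ and $|c|\in\{2,10,288\}$.

The second case concerns digits. The leading $1/q$ of the digits of a $q$-th power can essentially be prescribed at will, but a little more than this already imposes a rigid condition.

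\begin{cor}
Fix $b,q\ge2$, $k\ge1$ and $\varepsilon>0$. Suppose that $y$ is large, that $y^q$ has $n$ digits in base $b$, and that at most $k$ of the first $(1/q+\varepsilon)n$ digits are non-zero. Then, for some $1\le t\le\varepsilon n$, replacing all digits after the $t$-th by zeros produces a $q$-th power.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-main} with $u_n=b^n$ and with $\varepsilon/2$ in place of $\varepsilon$, taking for the $c_i$ the non-zero digits in question. We may assume that $C\ge1/\varepsilon$. Take a $C$-gap $j$ and put $t=n_1-n_j+1$.
\end{proof}

%------------------------------
\section{Sequences and scales}\label{sec:scales}
%------------------------------

To avoid repeated passage to subsequences, we fix a non-principal ultrafilter on the positive integers. A statement holds \emph{for almost all $\nu$} if it holds on a member of the ultrafilter. From now on $\lim$, $O$ and $o$ refer to this ultrafilter. Thus every real sequence has a limit in $[-\infty,\infty]$, and a sequence with finitely many values is constant for almost all $\nu$. We identify sequences that agree for almost all $\nu$. The sequences in $K$ then form a field $\cK$.

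A \emph{scale} is a positive real sequence $H$ with $\lim H=\infty$. The elements of $\cK$ of height $o(H)$ form a subfield $\fk_H$. Let $\eta$ be a lacunary radical whose terms have height $o(H)$, and let $e=[K(\eta):K]$. By Kummer theory $e$ is the order of $\eta$ modulo $K^*$, so $\eta^e\in\fk_H$. Taking traces shows that the sequences in $K(\eta)$ of height $o(H)$ are exactly the elements of $\fk_H(\eta)$. Theorem~\ref{thm-subspace} is an immediate consequence of the following.

\begin{prop}\label{prop:subspace}
Let $H$, $\eta_v$, $\Lambda_{v,i}$ and $W$ satisfy, along the ultrafilter, the hypotheses of Theorem~\ref{thm-subspace} that precede \eqref{eqn:subspace}. If $W_1,\dots,W_N$ are linearly independent over $\fk_H$, then
$$
\lim\frac1H\sum_{v\in S}\sum_{i=1}^N\log|\Lambda_{v,i}(W)|_v\ge0 .
$$
\end{prop}

\begin{lem}\label{lem:units}
Let $t_1,\dots,t_N\in\cK$ be $S$-units of height $O(H)$, with $t_i/t_j\notin\fk_H$ for $i\ne j$.
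\begin{enumerate}
\item[(i)] The $t_i$ are linearly independent over $\fk_H$.
\item[(ii)] Let $\eta$ be a lacunary radical at $v\in S$ whose terms have height $o(H)$. If $b_i\in\fk_H(\eta)$ and $b_1\neq0$, then $\log|\sum b_it_i|_v\ge\log|t_1|_v-o(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that the $t_i$ are independent. Apply Proposition~\ref{prop:subspace} to $(t_1,\dots,t_N)$, using the coordinate forms except that at $v$ the form $X_1$ is replaced by $\sum b_iX_i$. The product formula gives (ii).

Now suppose that (i) fails. After renumbering, a minimal relation reads $t_{r+1}=b_1t_1+\cdots+b_rt_r$, with $t_1,\dots,t_r$ independent and $b_i\in\fk_H^*$. By the first part, with $\eta=1$, we have $\log|t_1/t_{r+1}|_v\le o(H)$ for all $v\in S$. Hence $t_1/t_{r+1}\in\fk_H$, a contradiction.
\end{proof}

We shall use part (i) in proving Proposition~\ref{prop:subspace}. This is not circular. Part (i) needs the proposition only when every $\eta_v$ is $1$, and in that case the proof below makes no use of the lemma.

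For a Laurent polynomial $P$ over $K$, let $|P|_w$ be the sum of the absolute values of its coefficients if $w$ is Archimedean, and their maximum otherwise. The height of a finite family $\cP$ of numbers or Laurent polynomials is
$$
h(\cP)=\sum_w\log^+\max_{P\in\cP}|P|_w .
$$
The family of all products of $D$ members of $\cP$ has height at most $Dh(\cP)$. The family of all sums of $D$ members has height at most $h(\cP)+O(\log D)$.

%------------------------------
\section{Reducing to a semistable system}\label{sec:semistable}
%------------------------------

From here to the end of Section~\ref{sec:aux} we suppose that Proposition~\ref{prop:subspace} is false, and write $\fk=\fk_H$. Each $\log|\Lambda_{v,i}(W)|_v$ is at most $O(H)$. So there are rational constants $c_{v,i}$, with positive sum, such that
\begin{equation}\label{eqn:weights}
\log|\Lambda_{v,i}(W)|_v\le-c_{v,i}H+o(H).
\end{equation}
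We shall use the $S$-integrality of $W$ only in the weaker form
\begin{equation}\label{eqn:integral}
\sum_{w\notin S}\log^+|W_i|_w=o(H).
\end{equation}

We recall some notions from \cite[Section 4]{FW}. A basis of a vector space, with a rational weight attached to each member, defines a decreasing filtration. Every such filtration has many \emph{adapted} weighted bases, and the mean of the weights is the same for all of them. If a space carries finitely many filtrations, its \emph{slope} is the sum of these means. Subspaces, quotients and tensor products inherit filtrations. The space is \emph{semistable} if no non-zero subspace has larger slope, or equivalently if no non-zero quotient has smaller slope. Among the non-zero subspaces of maximal slope there is a unique largest one, and it is semistable. The following is Theorem~4.1 of \cite{FW}.

\begin{thm}[Faltings--W\"ustholz]\label{thm-tensor}
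Over a field of characteristic zero, the tensor product of two semistable spaces is semistable, and its slope is the sum of their slopes.
\end{thm}

Let $e_v=[K(\eta_v):K]$, and let $V$ be the space of linear forms in $N$ variables over an algebraic closure $\overline\cK$ of $\cK$. For each $v\in S$, the basis $\Lambda_{v,1},\dots,\Lambda_{v,N}$ has one conjugate for each of the $e_v$ conjugates of $\eta_v$ over $\fk$. Each of these, with the weights $c_{v,i}/e_v$, defines a filtration of $V$. The slope of $V$ is then $N^{-1}\sum c_{v,i}>0$. For an individual $\nu$, the same recipe defines a filtered space $V_\nu$ over the number field $K_\nu$ generated over $K$ by the conjugates of all the $\eta_v$.

\begin{lem}\label{lem:semistable}
We may assume that $V_\nu$ is semistable, of constant slope $\mu>0$, for almost all $\nu$.
\end{lem}

\begin{proof}
Let $V'\subseteq V$ be the largest subspace of maximal slope $\mu$. Automorphisms of $\overline\cK$ over $\fk$ permute the filtrations, and so preserve $V'$. Hence $V'$ has a basis defined over $\fk$. Replace $W$ by the values at $W$ of the members of this basis. These values are independent over $\fk$, have height $O(H)$ and satisfy \eqref{eqn:integral}.

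For each $v$, choose a basis of $V'$ over $\fk(\eta_v)$ adapted to the filtration induced by the $\Lambda_{v,i}$. Its conjugates are adapted to the conjugate filtrations. A member of weight $c/e_v$ is a combination of those $\Lambda_{v,i}$ with $c_{v,i}\ge c$, with coefficients of height $o(H)$. So \eqref{eqn:weights} persists, and we may assume that $V'=V$.

If $V_\nu$ had a subspace of slope greater than $\mu$ for almost all $\nu$, then the dimensions of its intersections with the steps of the filtrations would be constant. Since the $K_\nu$ have bounded degree, we would obtain a subspace of $V$ of slope greater than $\mu$.
\end{proof}

%------------------------------
\section{Deforming a solution}\label{sec:deform}
%------------------------------

We now separate the orders of magnitude that occur, and attach a block of variables to each. Choose scales $H_1,\dots,H_r$ and $H_{r+1}=H$, with $H_s=o(H_{s+1})$, so that every term $x$ of every $\eta_v$ satisfies $h(x)\asymp H_s$ for some $s\le r$. We say that $x$ has \emph{level} $s$. Write $\fk_s=\fk_{H_s}$.

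For $s\le r$, the terms of level $s$ generate a torsion-free subgroup of $\cK^*/\fk_s^*$. Choose a tuple $\bt_s$ of monomials in these terms that gives a basis of this subgroup. Its members are $S$-units of height $O(H_s)$. By Lemma~\ref{lem:units}(i), they are algebraically independent over $\fk_s$.

Let $\xi_{v,s}$ be $1$ plus the sum of the terms of $\eta_v$ of level at most $s$. Since $\xi_{v,s-1}\in\fk_s^*$, we can write $\xi_{v,s}/\xi_{v,s-1}=G_{v,s}(\bt_s)$, where
\begin{equation}\label{eqn:G}
G_{v,s}=1+\sum_{\ba}b_{\ba}\bT_s^{\ba},\qquad b_{\ba}\in\fk_s,\qquad
\lim\frac{\log|\bt_s^{\ba}|_v}{H_s}<0
\end{equation}
for each exponent $\ba$ in the sum. Thus $\eta_v^q=\prod_sG_{v,s}(\bt_s)$. Note that $G_{v,s}$ involves only the variables $\bT_s$; all the lower levels are frozen in its coefficients.

For the top level, let $\bt_{r+1}$ be a transcendence basis of $\fk(W)/\fk$ chosen from the $W_i$. Choose a primitive element $z$ for $\fk(W)$ over $\fk(\bt_{r+1})$ whose minimal polynomial is $\Theta(\bt_{r+1},Z)$, with $\Theta\in\fk[\bT_{r+1},Z]$ monic in $Z$. Write
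$$
W_i=P_i(\bt_{r+1},z)/Q(\bt_{r+1}),
$$
with polynomials $P_i$ and $Q$ over $\fk$. For almost all $\nu$, the numbers $Q(\bt_{r+1})$ and $\Theta_Z(\bt_{r+1},z)$ are non-zero. Moreover $\Theta$ is irreducible over $K$, because by Gelfond's inequality its monic factors would have height $o(H)$. Some of the tuples $\bt_s$ may be empty.

Now fix $\nu$. For each variable $T$ in $\bT=(\bT_1,\dots,\bT_{r+1})$, with corresponding value $t$, introduce a variable $\tau$ and substitute $T=t(1+\tau)$. This embeds $K[\bT^{\pm1}]$ in the power series ring $K[[\tau]]$. Let $\tilde z\in K[[\tau]]$ be the root of $\Theta(\bT_{r+1},Z)$ with constant term $z$, and put
$$
\tW_i=\frac{P_i(\bT_{r+1},\tilde z)}{Q(\bT_{r+1})},\qquad
\rho_{v,s}=\left(\frac{G_{v,s}(\bT_s)}{G_{v,s}(\bt_s)}\right)^{1/q},\qquad
\rho_v=\prod_{s=1}^r\rho_{v,s}.
$$
Here $\rho_{v,s}$ is the root with constant term $1$. All of these series have coefficients in $K$.

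Write $\bT'=(\bT_1,\dots,\bT_r)$ and $\bt'=(\bt_1,\dots,\bt_r)$. Let $\cX$ be the group generated by the $\rho_v$ modulo $K(\bT')^*$. By Kummer theory, any set of representatives for $\cX$ is a basis, over $K(\bT')$, of the field generated by the $\rho_v$. Fix such a set $\Omega$, consisting of products of the $\rho_v$. We shall often use the following remark: if some families of power series are each linearly independent over $K$, and involve disjoint sets of variables, then their products are linearly independent. It shows that the field
$$
\cF=K(\bT)\left(\tilde z,\ \rho_v\ (v\in S)\right)
$$
has the basis $\omega\tilde z^{\,j}$ ($\omega\in\Omega$, $0\le j<\deg_Z\Theta$) over $K(\bT)$. By the \emph{matrix} of an element of $\cF$ we mean the matrix of multiplication by it in this basis.

\begin{lem}\label{lem:order}
For almost all $\nu$, the order of $\rho_v$ in $\cX$ is divisible by $e_v$.
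\end{lem}

\begin{proof}
Suppose that $\rho_v^l\in K(\bT')$ with $l\geq 1$. Since
$(\rho_v^l)^q=\eta_v^{-lq}\prod_sG_{v,s}^l$, it is a Laurent polynomial. Choose a translation-invariant total order on exponents in which $\ba>0$ whenever $|\bt'^{\ba}|_v<1$. By \eqref{eqn:G}, the least term of $\prod_sG_{v,s}^l$ is $1$. So the coefficient of the least term of $\rho_v^l$ is a $q$-th root of $\eta_v^{-lq}$ lying in $K$. Hence $\eta_v^l\in K$.
\end{proof}

Suppose that numbers $R_{w,s}\ge1$ are given for each place $w$ and each level $s$. For a series $\psi=\sum\psi_{\bj}\tau^{\bj}$ over $K_w$, let $\|\psi\|_w$ be the sum (if $w$ is Archimedean) or the supremum (if not) of the numbers
$$
|\psi_{\bj}|_w\prod_sR_{w,s}^{-|\bj_s|},
$$
where $|\bj_s|$ is the total degree in the variables of level $s$. This norm is submultiplicative, and the series of finite norm form a complete ring.

\begin{lem}\label{lem:radii}
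We can choose the $R_{w,s}$, equal to $1$ for all but finitely many $w$ and at least $2$ for Archimedean $w$, so that
\begin{equation}\label{eqn:radii}
\sum_w\log R_{w,s}=O(H_s),
\end{equation}
so that $\|\rho_{v,s}-1\|_w\le1$ and $\|\tW_i-W_i\|_w\le1$ for all $w$, and so that
\begin{equation}\label{eqn:weights2}
\log\|\Lambda_{v,i}(\tW)\|_v\le-c_{v,i}H+o(H).
\end{equation}
\end{lem}

\begin{proof}
Each of $\rho_{v,s}$, $\tilde z$ and $1/Q(\bT_{r+1})$ involves the variables of one level $s$. It satisfies a polynomial equation of bounded degree and height $O(H_s)$, of which it is a simple root at $\tau=0$. Let $\psi$ be the series with its constant term removed. The equation can be rewritten as $\psi=J(\tau,\psi)$, where $J(\tau,Y)$ has height $O(H_s)$ and each of its monomials is divisible by $Y^2$ or by some $\tau$.

Put $B=\max\{1,|J|_w\}$. If $R_{w,s}\ge B^2$, then the map $Y\mapsto J(\tau,Y)$ preserves the set of series with $\|Y\|_w\le1/B$. Its iterates, starting from $0$, converge coefficientwise to $\psi$. So $\|\psi\|_w\le1$.

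This deals with $\rho_{v,s}$, and gives $\sum_w\log^+\|\tW_i\|_w=O(H)$. Multiplying $R_{w,r+1}$ by a factor $B'\ge1$ divides $\|\tW_i-W_i\|_w$ by at least $B'$. So, while keeping \eqref{eqn:radii}, we can make this norm at most $1$ for all $w$, and at most $e^{-C_0H}$ for $w\in S$, with any constant $C_0$. For large $C_0$, the inequality \eqref{eqn:weights2} follows from \eqref{eqn:weights}.
\end{proof}

%------------------------------
\section{Bases attached to one solution}\label{sec:bases}
%------------------------------

The next proposition contains the new step. The series that it provides have coefficients in $K$, but on average they are as small as if we had been free to use the $\eta_v$.

\begin{prop}\label{prop:bases}
There is a constant $C\ge1$ with the following property. Let $\delta>0$. For almost all $\nu$, and all $U$ sufficiently large in terms of $\nu$, there is an integer $1\le M\le U^C$ and, for each $v\in S$, a set $\cB_v\subset\cF\cap K[[\tau]]$ of $M$ series linearly independent over $K$, such that the following hold.
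\begin{enumerate}
\item[(i)] The union $\cB$ of the $\cB_v$ spans a $K$-space of dimension at most $(1+\delta)M$.
\item[(ii)] There are functions $\ell_v:\cB_v\to[-CU,CU]$ with $\log\|\phi\|_v\le-\ell_v(\phi)$, whose mean values have sum at least $\mu U/2$.
\item[(iii)] We have $\sum_{w\notin S}\log^+\max_{\phi\in\cB}\|\phi\|_w\le\delta U$.
\item[(iv)] For some non-zero $\Xi\in K[\bT]$, the entries of the matrices of the $\Xi\phi$, for $\phi\in\cB$, are polynomials of degree at most $CU/H_s$ in each $\bT_s$. These entries form a family of height at most $\delta U$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if, for every $\delta>0$, it is at most $\delta U$ for almost all $\nu$ and all large $U$. Anything independent of $U$ is negligible, and so is $(U/H_s)\cdot o(H_s)$.

\smallskip
\emph{Step 1: the top level.} Let $D=\lfloor U/H\rfloor$, and let $\cR\neq0$ be the $K$-span of the monomials of degree $D$ in the $\tW_i$. Give a monomial $\fm=\prod_i\Lambda_{v,i}(\tW)^{j_i}$ of degree $D$ the weight $c_v(\fm)=\sum_ij_ic_{v,i}$. Going through these monomials in order of decreasing weight, select a basis of $\cR\otimes_KK(\eta_v)$. Let $\overline c_v$ be the mean weight of this basis.

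The space $\cR\otimes_KK_\nu$ is a quotient of $V_\nu^{\otimes D}$ defined over $K$. Each selected basis is adapted to a quotient filtration, and its conjugates are adapted to the conjugate filtrations. So this quotient has slope $\sum_v\overline c_v$. By Lemma~\ref{lem:semistable} and Theorem~\ref{thm-tensor},
\begin{equation}\label{eqn:slope}
\sum_{v\in S}\overline c_v\ge D\mu .
\end{equation}

Fix $v$, and write $\eta$, $\rho$, $e$ for $\eta_v$, $\rho_v$, $e_v$. For each selected $\fm$ and each $0\le j<e$, write
\begin{equation}\label{eqn:f}
\eta^{-j}\fm=\sum_{l=0}^{e-1}\eta^{-l}f_l,\qquad f_l\in\cR .
\end{equation}
As $(\fm,j)$ varies, the vectors $(f_0,\dots,f_{e-1})$ run through a $K$-basis of $\cR^e$. Expanding the product, and using $\eta^{-e}\in K$, expresses the $f_l$ as forms of degree $D$ in $\tW$. The coefficients of all these forms make up a family of negligible height. In particular there is a constant $C_1$ with
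$$
\log\|f_l\|_v\le C_1U\quad\mbox{and}\quad|c_v(\fm)|\,H\le C_1U .
$$

\emph{Step 2: a substitute for $\eta$.} Put $X_s=G_{v,s}(\bT_s)-1$. By \eqref{eqn:G}, we have $\log\|X_s\|_v\le-\kappa H_s$ for some constant $\kappa>0$. The numbers $q^{2i}\binom{-l/q}{i}$ are integers of absolute value at most $q^{2i}$. So the binomial series $(1+X_s)^{-l/q}$ converges in the norm $\|\cdot\|_v$. The series $\rho\prod_s(1+X_s)^{-1/q}$ has $q$-th power $\eta^{-q}$, and its constant term is close to $1$. Hence it equals $\eta^{-1}$, and
$$
\rho^l\prod_{s=1}^r(1+X_s)^{-l/q}=\eta^{-l}.
$$
Truncate the $s$-th binomial series after $\lceil C_2U/H_s\rceil$ terms, and let $\Pi_l\in K[\bT'^{\pm1}]$ be the product of the truncations. If the constant $C_2$ is large enough, then
\begin{equation}\label{eqn:substitute}
\|\rho^l\Pi_l-\eta^{-l}\|_v\le \exp(-2C_1U).
\end{equation}
The $\Pi_l$ have negligible height, and their exponents of level $s$ are $O(U/H_s)$. Each $\Pi_l-1$ involves only monomials $\bT'^{\ba}$ with $|\bt'^{\ba}|_v<1$.

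\smallskip
\emph{Step 3: the basis.} Let $\lambda$ be a large constant. Consider the box of exponents $\ba$ for $\bT'$ whose coordinates of level $s$ have absolute value at most $\lambda U/H_s$. Call $\ba$ \emph{interior} if every exponent of every $\bT'^{\ba}\Pi_l$ lies in the box. The proportion of exponents that are not interior is $O(1/\lambda)$.

By Lemma~\ref{lem:order}, there is a set $\Omega_v$ of products of the series $\rho_{v'}$ ($v'\in S$) such that the $\omega\rho^l$, for $\omega\in\Omega_v$ and $0\le l<e$, represent each element of $\cX$ exactly once. For $\ba$ in the box, $\omega\in\Omega_v$ and $(\fm,j)$ as in \eqref{eqn:f}, put
$$
\psi=\bT'^{\ba}\omega\sum_{l=0}^{e-1}\rho^lf_l,\qquad
\phi=\begin{cases}
\bT'^{\ba}\omega\sum_{l}\rho^l\,\Pi_lf_l&\mbox{if $\ba$ is interior,}\\
\psi&\mbox{otherwise.}
\end{cases}
$$
Let $\cB_v$ be the set of these $\phi$. The series $\psi$ form a basis of the direct sum
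$$
\cV_v=\bigoplus_{\ba,\,\omega,\,l}\bT'^{\ba}\omega\rho^l\,\cR .
$$
The difference $\phi-\psi$ lies in the summands whose exponents $\ba'$ satisfy $|\bt'^{\ba'}|_v<|\bt'^{\ba}|_v$. So $\cB_v$ is also a basis of $\cV_v$. Its size $M$ is the size of the box multiplied by $|\cX|\dim\cR$, which does not depend on $v$.

\smallskip
\emph{Step 4: the estimates.} Choose a non-zero $\Delta\in K[\bT']$, independent of $U$, that clears the denominators in the matrices of the finitely many series $\omega\rho_v^l$. Then every $\Delta\cV_v$ lies in $\bigoplus_{\ba}\bigoplus_{\omega\in\Omega}\bT'^{\ba}\omega\cR$, where $\ba$ runs through the box enlarged by an amount independent of $U$. This proves (i).

For (iv), take for $\Xi$ the product of $\Delta Q^D$ and a monomial clearing the negative exponents of the box. The matrices of the $Q\tW_i$ have polynomial entries of bounded degree and height $o(H)$. Hence those of the $Q^Df_l$ have entries of degree $O(D)$ and negligible height, and (iv) follows.

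For $w\notin S$ we have $\|\bT'^{\ba}\|_w=1$, because $\bt'$ consists of $S$-units. So (iii) follows from Lemma~\ref{lem:radii}, from \eqref{eqn:integral}, and from the height bounds for the $\Pi_l$ and $f_l$.

It remains to prove (ii). The norms of $1+\tau$ and $(1+\tau)^{-1}$ are at most $2$, so $\log\|\bT'^{\ba}\|_v$ exceeds $\log|\bt'^{\ba}|_v$ by a negligible amount. If $\ba$ is interior, then \eqref{eqn:f} gives
$$
\phi=\bT'^{\ba}\omega\Bigl(\eta^{-j}\fm+\sum_l(\rho^l\Pi_l-\eta^{-l})f_l\Bigr).
$$
By \eqref{eqn:weights2} and \eqref{eqn:substitute}, we may therefore take, up to a negligible quantity,
$$
\ell_v(\phi)=-\log|\bt'^{\ba}|_v+
\begin{cases}
c_v(\fm)H&\mbox{if $\ba$ is interior,}\\
-C_1U&\mbox{otherwise.}
\end{cases}
$$
This is $O(\lambda U)$. Since the box is symmetric, the first term has mean zero. So the mean of $\ell_v$ is at least $\overline c_vH-O(U/\lambda)$, up to a negligible quantity, and the implied constant does not depend on $\lambda$. By \eqref{eqn:slope}, we obtain (ii) on fixing $\lambda$ large enough. None of the constants chosen depends on $\delta$.
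\end{proof}

%------------------------------
\section{The auxiliary function}\label{sec:aux}
%------------------------------

We now combine many solutions and finish the proof of Proposition~\ref{prop:subspace}. Let $P$ be a non-zero polynomial in blocks of variables $\mathbf X_1,\dots,\mathbf X_b$. Its \emph{index} at a point, with respect to $d_1,\dots,d_b$, is the least value of $\sum|\bj_i|/d_i$ for which its Taylor coefficient of order $\bj$ at that point is non-zero.

\begin{thm}[Faltings]\label{thm-product}
Given $K$, the number $b\ge2$ and the sizes of the blocks, and $\sigma>0$, there is a constant $C_3$ with the following property. Let $P\neq0$ have coefficients in $K$ and degree at most $d_i$ in $\mathbf X_i$, where $d_i\ge C_3d_{i+1}$ for $i<b$. Suppose that $P$ has index at least $\sigma$ at a $K$-rational point $(\mathbf x_1,\dots,\mathbf x_b)$. Then, for some $i$, there is a non-zero $P'\in K[\mathbf X_i]$ with
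$$
P'(\mathbf x_i)=0,\qquad\deg P'\le C_3,\qquad d_i\,h(P')\le C_3\left(h(P)+d_1\right).
$$
\end{thm}

This is the Product Theorem \cite[Section 3]{Fa}, for which see also the Corollary in \cite{Ev}. As stated there, it places some $\mathbf x_i$ on a proper subvariety whose degree, degree of field of definition and height obey such bounds. Specializing the Chow form of this subvariety and taking a norm gives $P'$.

\begin{proof}[Proof of Proposition~\ref{prop:subspace}]
Enlarge the constant $C$ of Proposition~\ref{prop:bases} so that it also bounds $[\cF:K(\bT)]$ and the implied constant in \eqref{eqn:radii}. Fix an integer $m\ge2$ with $m\ge64|S|^3C^2/\mu^2$. Let $\delta>0$ be small. Implied constants below may depend on $m$, but not on $\delta$ or on the choices that follow.

Choose indices $\nu_1,\dots,\nu_m$, one after another, for which Proposition~\ref{prop:bases} holds. Write $H_{i,s}$ and $\bt_{i,s}$ for the values of $H_s$ and $\bt_s$ at $\nu_i$. We can arrange that, in the list
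$$
1,\ H_{1,1},\dots,H_{1,r+1},\ H_{2,1},\dots,H_{m,r+1},
$$
each entry exceeds $1/\delta$ times the previous one. Give each $\nu_i$ its own variables, and take a single $U$ that is large enough for all of them.

For $v\in S$, consider the products $\phi_1\cdots\phi_m$, where $\phi_i$ is taken from the set $\cB_v$ for $\nu_i$. They are linearly independent, and their number $M_0$ does not depend on $v$. The products for all $v$ span a space of dimension at most $(1+\delta)^mM_0$. Let $E_v$ be the mean of $\sum_i\ell_v(\phi_i)$, so that $\sum_vE_v\ge m\mu U/2$. Let $\cG_v$ be the set of products with
$$
\sum_{i=1}^m\ell_v(\phi_i)\ge E_v-\frac{m\mu U}{4|S|}.
$$
The sum has variance at most $mC^2U^2$. By Chebyshev's inequality, $\cG_v$ omits at most $M_0/(4|S|)$ products. For small $\delta$, the span of $\cG_v$ therefore has codimension at most $M_0/(2|S|)$. Hence the intersection of these $|S|$ spans has dimension at least $M_0/2$.

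Take a linear combination of $\cG_v$ with unknown coefficients, for each $v$, and ask that these $|S|$ combinations be equal. This is a linear system in at most $|S|M_0$ unknowns, with at least $M_0/2$ independent solutions. To write down its equations we use matrices. The $m$ fields $\cF$ generate a field of degree at most $C^m$ over the field of rational functions in all the variables, and the products of their bases form a basis. Let $\Xi_0$ be the product of the $m$ polynomials $\Xi$. The matrix of $\Xi_0\phi_1\cdots\phi_m$ is a Kronecker product, so by Proposition~\ref{prop:bases}(iv) the coefficients of the system have height at most $m\delta U$. By Siegel's lemma \cite[Section 2.9]{BG}, there is a non-zero solution of height $O(\delta U)$. Since each $\cG_v$ is linearly independent, the common value $\Phi\in K[[\tau]]$ of the combinations is non-zero.

At $v\in S$, estimate $\|\Phi\|_v$ by means of its expression in $\cG_v$. At the other places use Proposition~\ref{prop:bases}(iii). For small $\delta$ we obtain
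$$
\sum_w\log\|\Phi\|_w\le-\frac{m\mu U}{4}+O(\delta U)\le-\frac{m\mu U}{8}.
$$
If $\Phi_{\bj}$ is a non-zero coefficient of $\Phi$, the product formula and \eqref{eqn:radii} now give
\begin{equation}\label{eqn:index}
C\sum_{i,s}|\bj_{i,s}|\,H_{i,s}\ge\frac{m\mu U}{8}.
\end{equation}
If there are no variables at all, this is already absurd. Otherwise we discard the empty blocks, and at least two blocks remain.

Let $P$ be the determinant of the matrix of $\Xi_0\Phi$. It is a non-zero polynomial of height $O(\delta U)$, and its degree in the block $(i,s)$ is at most
$$
d_{i,s}=\lceil C^{m+1}U/H_{i,s}\rceil .
$$
By the Cayley--Hamilton theorem, $\Phi$ divides $P$ in $K[[\tau]]$. So \eqref{eqn:index} holds for the non-zero coefficients of $P$ as well. Thus $P$ has index at least $\sigma=m\mu/(16C^{m+2})$ at the point $(\bt_{i,s})$. Neither $\sigma$ nor the resulting constant $C_3$ depends on $\delta$. For small $\delta$, Theorem~\ref{thm-product} applies, and the largest $d_{i,s}$ is $O(\delta U)$. It shows that some $\bt_{i,s}$ is a zero of a non-zero polynomial over $K$ of degree at most $C_3$ and height $O(\delta H_{i,s})$.

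However, the members of $\bt_s$ are algebraically independent over $\fk_s$. So there is $\delta_0>0$ such that, for almost all $\nu$ and every $s$, no non-zero polynomial of degree at most $C_3$ and height at most $\delta_0H_s$ vanishes at $\bt_s$. Indeed, otherwise the polynomials of least height would define a relation over $\fk_s$. We may choose $\delta$ small compared with $\delta_0$, and then choose the $\nu_i$ among these indices. This contradiction proves Proposition~\ref{prop:subspace}, and with it Theorem~\ref{thm-subspace}.
\end{proof}

%------------------------------
\section{Expanding the root}\label{sec:expand}
%------------------------------

Let $H$ be a scale. A \emph{class} is a coset $\chi=t\,\fk_H^*$, where $t\in\cK$ is an $S$-unit of height $O(H)$. For $v\in S$, put $\langle\chi\rangle_v=\lim(\log|t|_v)/H$. These numbers sum to zero. By Lemma~\ref{lem:units}(i), an element $y\in\cK$ has at most one expression as a finite sum $\sum_\chi y_\chi$ with $y_\chi\in\chi\cup\{0\}$. If it has one, we call the $y_\chi$ its \emph{components}.

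Let $\varphi$ be the product of an $S$-unit $\gamma$ and a lacunary radical at $v$, where $\gamma$ and the terms of the radical have height $O(H)$. Let $\eta$ be the lacunary radical formed from the terms of height $o(H)$, and let $x$ be the sum of the other terms. Each of the latter is exponentially small in $H$ at $v$, and
$$
\varphi=\eta\sum_{i\ge0}\binom{1/q}{i}\gamma\,(x/\eta^q)^i .
$$
After the powers of $x$ are expanded, each term of this series lies in a class. For any real $\kappa$, only finitely many terms lie in classes with $\langle\chi\rangle_v>\kappa$, and the sum of the others has absolute value at most $\exp(\kappa H+o(H))$. Let $\varphi_\chi$ be $\eta$ times the sum of the terms in $\chi$. We note two facts.
\begin{enumerate}
\item[(a)] The quotient $\varphi_\chi/\eta$ lies in the field generated by $\gamma$ and the terms of the original radical.
\item[(b)] If $\chi$ is the class of $\gamma$, then $\varphi_\chi=\gamma\eta$.
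\end{enumerate}
We also allow $\varphi=0$, with all $\varphi_\chi=0$.

\begin{lem}\label{lem:expand}
Let $y\in\cK$ be an $S$-integer of height $O(H)$. For each $v\in S$, let $\varphi_v$ be as above, and suppose that
$$
\log|y-\varphi_v|_v\le\kappa_vH,\qquad\sum_{v\in S}\kappa_v<0 .
$$
Then $y$ is a finite sum of components, and $y_\chi=(\varphi_v)_\chi$ whenever $\langle\chi\rangle_v>\kappa_v$. For every class $\chi$ there is at least one such $v$.
\end{lem}

\begin{proof}
Let $\varphi_v'$ be the sum of the $(\varphi_v)_\chi$ with $\langle\chi\rangle_v>\kappa_v$. Then
\begin{equation}\label{eqn:trunc}
\log|y-\varphi_v'|_v\le\kappa_vH+o(H).
\end{equation}
Choose $S$-units $t_1,\dots,t_N$ representing the distinct classes that occur in the $\varphi_v'$. We have $\varphi_v'=\sum_ib_{v,i}t_i$ with $b_{v,i}\in\fk_H(\eta_v)$, where $\eta_v$ is the radical $\eta$ attached to $\varphi_v$, or $1$ if $\varphi_v=0$. Consider the point $(y,t_1,\dots,t_N)$ and the forms
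$$
X_0-\sum_ib_{v,i}X_i,\quad X_1,\ \dots,\ X_N .
$$
By \eqref{eqn:trunc} and the product formula, the limit in Proposition~\ref{prop:subspace} is at most $\sum\kappa_v<0$. So $y,t_1,\dots,t_N$ are dependent over $\fk_H$. As the $t_i$ are independent, $y$ is a finite sum of components.

Now apply Lemma~\ref{lem:units}(ii) to $y-\varphi_v'$. By \eqref{eqn:trunc}, no class with $\langle\chi\rangle_v>\kappa_v$ occurs in it with a non-zero coefficient. The last assertion holds because $\sum_v\langle\chi\rangle_v=0>\sum_v\kappa_v$.
\end{proof}

%------------------------------
\section{Completing the proof of Theorem~\ref{thm-main}}
%------------------------------

Consider a sequence of solutions of \eqref{eqn:main} with $\lim n_1=\infty$. Call $j$ a \emph{gap} of the sequence if $n_1-n_j+1=o(n_1-n_{j+1})$, and let $j_0<\cdots<j_f$ be the gaps. The following properties are immediate.
\begin{itemize}
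\item The index $j_0$ is the largest $j$ for which $n_1-n_j$ is bounded, and hence constant.
\item The index $j_f$ is the largest $j$ with $n_1-n_j=o(n_1)$.
\item For $j_{i-1}<j\le j_i$ we have $n_1-n_j\asymp n_1-n_{j_i}$.
\end{itemize}

The quotient $B_{j_0}/\alpha^{n_1}$ is a non-zero constant. Let $K\subset\mathbb C$ be a Galois number field containing its $q$-th roots, the $a_l$ and the $\beta_l$. Let $S$ be a Galois-stable finite set of places, containing the Archimedean ones, for which these numbers and the $c_i$ are $S$-units. Let $v_0$ be the place given by $K\subset\mathbb C$. Finally, let $\cE\subset\cK$ be the field generated over $K$ by the sequences $\beta_l^{n_i}$. The group $\Gal(K/\Q)$ acts on $\cK$. It preserves $\cE$, since it permutes the $\beta_l$ up to roots of unity. At every scale it permutes the classes, and it is compatible with taking components.

The quotient $A/B_{j_0}$ is $1$ plus a sum of constant multiples of
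$$
\alpha^{n_j-n_1}\quad(j>j_0)\qquad\mbox{and}\qquad\alpha_l^{n_j}\alpha^{-n_1}\quad(l\ge2,\ 1\le j\le k).
$$
A term of the first kind has height $\asymp n_1-n_j$, and is exponentially small in this quantity at $v_0$. Because $\alpha$ is dominant, a term of the second kind has height $\asymp n_1$ and is exponentially small in $n_1$. Hence
$$
(A/B_{j_0})^{1/q}\qquad\mbox{and}\qquad\eta^{(i)}=(B_{j_i}/B_{j_0})^{1/q}\quad(0\le i\le f)
$$
are lacunary radicals at $v_0$, and $\eta^{(0)}=1$.

We have $|A|\asymp|\alpha|^{n_1}$, so \eqref{eqn:main} gives $y^q/A=1+O(|\alpha|^{-(1/q+\varepsilon)n_1})$. It follows that, for a suitable $q$-th root $\gamma$ of $B_{j_0}$,
\begin{equation}\label{eqn:close}
|y-\varphi|=O(|\alpha|^{-\varepsilon n_1}),\qquad\varphi=\gamma\,(A/B_{j_0})^{1/q}.
\end{equation}
This $\gamma$ is a constant multiple of $\beta_1^{n_1}$, so it is an $S$-unit in $\cE$. If $\sigma\in\Gal(K/\Q(\alpha))$, then $\sigma$ fixes $B_{j_0}$, and so $\sigma\gamma/\gamma$ is a constant root of unity.

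\begin{lem}\label{lem:final}
For $0\le i\le f$, the number $\gamma\eta^{(i)}$ lies in $\Q(\alpha)$ for almost all $\nu$. Moreover $y\in\cE$.
\end{lem}

\begin{proof}
Take $H=n_1$. For each Archimedean $v$, choose $\sigma_v\in\Gal(K/\Q)$ carrying $v_0$ to $v$, extend it to an isomorphism $K_{v_0}\to K_v$, and put $\varphi_v=\sigma_v\varphi$. For the other $v\in S$, put $\varphi_v=0$. Since $y\in\Z$, it follows from \eqref{eqn:close} that Lemma~\ref{lem:expand} applies, with $\kappa_v<0$ at the Archimedean places and $\kappa_v=0$ at the others. The radical $\eta$ attached to $\varphi$ is $\eta^{(f)}$.

The class $\chi$ of $\gamma$ has $\langle\chi\rangle_{v_0}>0$. By fact (b), we have $y_\chi=\gamma\eta^{(f)}$, and in particular $\eta^{(f)}\in\cK$. The group $\Gal(K/\Q(\alpha))$ fixes both $y$ and $\chi$, so it fixes $y_\chi$. This proves the first assertion for $i=f$. Also, by fact (a), every component of $y$ is the product of an element of $\cE$ and some $\sigma_v\eta^{(f)}$.

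Suppose now that $i\ge1$ and that the first assertion holds for $i$. Take $H=n_1-n_{j_i}$. Then $\eta^{(i)}\in\cK$ has height $O(H)$, and it is an $S$-integer because its $q$-th power is. Apply Lemma~\ref{lem:expand} to it, with $\varphi_{v_0}=\eta^{(i)}$ and $\varphi_v=0$ for $v\ne v_0$. We may take $\kappa_{v_0}$ as negative as we please. The radical $\eta$ attached to $\varphi_{v_0}$ is now $\eta^{(i-1)}$. By facts (a) and (b), the component of $\eta^{(i)}$ in the class of $1$ is $\eta^{(i-1)}$, and
\begin{equation}\label{eqn:descent}
\eta^{(i)}/\eta^{(i-1)}\in\cE .
\end{equation}
Each $\sigma\in\Gal(K/\Q(\alpha))$ multiplies $\eta^{(i)}$ by the constant $\gamma/\sigma\gamma$. It therefore multiplies the component $\eta^{(i-1)}$ by the same constant, and so fixes $\gamma\eta^{(i-1)}$. The first assertion follows by descending induction.

Finally, \eqref{eqn:descent} and $\eta^{(0)}=1$ give $\eta^{(f)}\in\cE$. Its conjugates lie in $\cE$ too. Hence so do all the components of $y$.
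\end{proof}

Suppose that no constant $C$ satisfies part (i) of Theorem~\ref{thm-main}. For each $\nu$, choose a solution with a $\nu$-gap $j$ for which $B_j$ is not a $q$-th power in $\Q(\alpha)$. Then $n_1\ge\nu$. The index $j$ is constant for almost all $\nu$, and is one of the gaps $j_i$ of the sequence. But $B_{j_i}=(\gamma\eta^{(i)})^q$, which contradicts Lemma~\ref{lem:final}.

Suppose next that no finite set satisfies part (ii). Enumerate the rational functions in $gk$ variables with algebraic coefficients. There are only finitely many solutions with $n_1\le\nu$, and constant functions account for them. So for each $\nu$ we can choose a solution with $n_1>\nu$ for which $y$ is not the value of any of the first $\nu$ functions. For this sequence $y\notin\cE$, which again contradicts Lemma~\ref{lem:final}. Theorem~\ref{thm-main} is proved.

\end{document}
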